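\documentclass{article}
\usepackage[totalwidth=460pt, totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\ERSA}{\textsc{ERSA}}
\newcommand{\CSAT}{\textsc{Circuit-Sat}}
\newcommand{\fpt}{\ensuremath{\mathrm{FPT}}}
\newcommand{\wone}{\ensuremath{\mathrm{W[1]}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gs}{\mathcal{G}_s}
\newcommand{\Gt}{\mathcal{G}_t}

\title{On the Complexity of Reducing Envy by Sharing among Few Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Kaczmarczyk, Luo, Niedermeier, and Sachse studied how to reduce the
number of envious agents by letting neighbors share indivisible resources. For
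$n$~agents, $m$~resources, and one sharing per agent, they solved the problem in
$O((2n)^n m^2)$ time. We lower this to $O((3n/2)^{n/2} m\log m)$, and we handle
every constant number~$b$ of sharings per agent in
$n^{bn/2}2^{O(n)}m^b\log^2 m$ time. We give corresponding lower bounds that do not
rely on the Exponential Time Hypothesis. A dependence of $n^{o(n)}$ is impossible
unless $\fpt=\wone$, and replacing $b/2$ by any smaller constant would give an
exponential speedup over exhaustive search for the satisfiability of circuits of
nearly quadratic size. Finally, the problem becomes \wone-hard for the number of
agents if a resource may have three users, if owners lose utility by sharing, or
if $b$ is unbounded. The second of these results contradicts a claim of the
original paper, unless $\fpt=\wone$.
\end{abstract}

\section{Introduction}

An allocation of indivisible resources is often hard to change once it is in
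place. If it turns out to be unfair, one remedy is to leave ownership untouched
and to give some agents access to the resources of others. Consider a department
whose research groups own many instruments. The head of the department cannot
move instruments between groups, but can ask a group to open one of them to a
neighboring group. This may end the envy of the second group, and it may also
make a third group envious.

\citet{BKLNS22} formalized this task as \textsc{Envy-Reducing Sharing Allocation}
(\ERSA). They showed that it is NP-hard, but fixed-parameter tractable for the
number of agents. The latter result fits the example, which has few agents and
many resources. It leaves two questions. What is the right dependence on the
number of agents? And does tractability survive when agents may share more?

\paragraph*{Model of sharing.}
Each agent owns a bundle and has an additive utility function. An undirected
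sharing graph says who may share with whom, and a directed attention graph says
who may envy whom. A resource can be opened to one neighbor of its owner, and
both then get its full value. Each agent gives or receives at most $b$~resources
in total. The goal is to leave at most $k$~agents envious. We call this problem
$b$-\ERSA; the problem of \citet{BKLNS22} is the case $b=1$.

\paragraph*{Related work.}
The closest result is Theorem~4 of \citet{BKLNS22}, which solves $1$-\ERSA{} with
$n$~agents and $m$~resources in $O((2n)^n m^2)$ time.\footnote{Their paper also
has a journal version~\citep{BKLNS23}. Our theorem numbers, section numbers, and
comparisons refer only to the arXiv version of December 2021.}
We know of no later improvement of this bound and of no lower bound that
approaches it. Recent work on related models concerns removing envy by adding
goods~\citep{BBDJK25,Lin26}, share guarantees under limited
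sharing~\citep{SCB26}, and exponential-time algorithms for house allocation on
graphs~\citep{IJP26}.

Lower bounds of the form $n^{\Omega(n)}$ have usually rested on the Exponential
Time Hypothesis (ETH)~\citep{LMS18,CFGKMPS17}. In October 2026, preprints by
OpenAI and by Anthropic announced subexponential algorithms for satisfiability
with bounded clause width, which would refute both ETH and its strong form;
see~\citep{MIT26,KPSXZ26} for discussions. We use neither these hypotheses nor the
announced algorithms. \citet{Molter26} studies running-time lower bounds under
$\fpt\neq\wone$, which is also our main assumption.

Several of our techniques have earlier sources. The elimination of forbidden
resources is due to \citet{BKLNS22}, and we combine it with
color-coding~\citep{AYZ95}. Storing about $n\log n$ bits in a matching, and
guessing multiplicities to make this possible, follows~\citep{LMS18,CFGKMPS17}.
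Turning a subexponential algorithm into a fixed-parameter one goes back
to~\citep{ADF95,CJ03}. Our circuit simulation uses blockwise merge
sort~\citep{AV88} and a recursion in the style of \citet{PF79}.

\paragraph*{Our contributions.}
Table~\ref{tab:results} lists the results. We halve the exponent of~$n$ for
$b=1$, make the dependence on~$m$ nearly linear, and extend fixed-parameter
tractability to every constant~$b$ (Theorem~\ref{thm:alg}).

The algorithm essentially tries all ways of pairing up the agents. Our main
technical contribution is evidence that this is necessary. Unless $\fpt=\wone$,
the dependence on~$n$ cannot be lowered to $n^{o(n)}$
(Theorem~\ref{thm:w1}). Moreover, the constant $b/2$ in the exponent is optimal
unless exhaustive search for circuit satisfiability can be sped up exponentially
(Theorem~\ref{thm:circuit}). Both bounds hold when the two graphs are complete
and $k=0$.

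Finally, we classify the variants in which a resource may have more than two
users or loses value when shared (Theorem~\ref{thm:dichotomy}). The problem is
fixed-parameter tractable for~$n$ if resources have at most two users and owners
lose nothing, and it is \wone-hard in all other cases. In particular, the
extension of the original algorithm to losses of owners, stated in Section~5
of~\citep{BKLNS22}, cannot hold unless $\fpt=\wone$.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
setting & \citet{BKLNS22} & this paper & \\
\midrule
$b=1$ & $O((2n)^nm^2)$ & $O((3n/2)^{n/2}m\log m)$ & Thm.~\ref{thm:alg}\\
constant $b$ & --- & $n^{bn/2}2^{O(n)}m^b\log^2m$ & Thm.~\ref{thm:alg}\\
lower bounds & NP-hard ($b=1$) & $n^{o(n)}$ implies $\fpt=\wone$ & Thm.~\ref{thm:w1}\\
 & & $n^{(b/2-\varepsilon)n}$ implies faster \CSAT & Thm.~\ref{thm:circuit}\\
three users per resource & --- & \wone-hard for $n$ & Thm.~\ref{thm:dichotomy}\\
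owners lose utility & claimed \fpt{} for $n$ & \wone-hard for $n$ & Thm.~\ref{thm:dichotomy}\\
$b$ in the input & --- & \wone-hard for $b$ with $n=2$ & Obs.~\ref{obs:b}\\
\bottomrule
\end{tabular}
\caption{Results for $b$-\ERSA{} with $n$ agents and $m$ resources. The lower
bounds allow any polynomial factor in the input size.}
\label{tab:results}
\end{table}

\section{Preliminaries}

Logarithms are binary, and $[q]=\{1,\dots,q\}$. There is a set $\A$ of $n\ge2$
agents and a set $\R$ of $m\ge2$ resources. The \emph{initial allocation}~$\pi$
partitions $\R$ into possibly empty sets $\pi(i)$, $i\in\A$. Agent~$i$ has an
additive utility function $u_i\colon\R\to\mathbb{N}_0$. The \emph{sharing
graph}~$\Gs$ is an undirected graph on~$\A$, and the \emph{attention graph}~$\Gt$
is a loopless directed graph on~$\A$. Agent~$i$ \emph{looks at}~$j$ if $(i,j)$ is
an arc of~$\Gt$. We call $\Gt$ complete if every agent looks at all others.

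\subsection{Sharing Model}

A \emph{sharing}~$\delta$ assigns to each edge $\{i,j\}$ of~$\Gs$ a subset of
$\pi(i)\cup\pi(j)$. If this subset contains $r\in\pi(i)$, then $i$
\emph{gives}~$r$ and $j$ \emph{receives}~$r$. The \emph{bundle} $\Pi^\delta(j)$
consists of $\pi(j)$ and all resources that $j$ receives. The \emph{load} of an
agent is the number of distinct resources that it gives or receives.

\begin{definition}
A sharing is a \emph{$b$-bounded $h$-sharing} if every load is at most~$b$ and
every resource lies in at most $h$~bundles.
\end{definition}

In a $2$-sharing, each shared resource counts towards exactly two loads. Hence a
$b$-bounded $2$-sharing shares at most $bn/2$ resources. Agent~$i$ is
\emph{envious} if it looks at some~$j$ with
$u_i(\Pi^\delta(i))<u_i(\Pi^\delta(j))$.

\begin{definition}
Given $\pi$, the utility functions, $\Gs$, $\Gt$, and an integer~$k$, the problem
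$b$-\ERSA{} asks for a $b$-bounded $2$-sharing with at most $k$~envious agents.
\end{definition}

We write $|I|$ for the encoding length of an instance. In Section~\ref{sec:alg},
adding or comparing two utilities takes unit time.

\subsection{Useful Problems and Tools}

The following problems are \wone-hard for the parameter~$K$~\citep{DF95,CFK15}.
\textsc{Clique} asks for $K$ pairwise adjacent vertices in a graph.
\textsc{Multicolored Clique} asks for a clique with one vertex from each of $K$
color classes of equal size. \textsc{Sized Subset Sum} asks whether exactly~$K$
of some given positive integers sum to a given target. \CSAT{} asks whether a
Boolean circuit with gates of fan-in two accepts some input.

As usual in parameterized complexity~\citep{FG06}, the bound $n^{o(n)}$ in
Theorem~\ref{thm:w1} is effective: it means $n^{n/\iota(n)}$ for a computable,
nondecreasing, unbounded function~$\iota$.

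We use \emph{perfect hash families}~\citep{NSS95}. For $1\le s\le m$, one can
compute in $e^ss^{O(\log s)}m\log m$ time a family of $e^ss^{O(\log s)}\log m$
maps $\R\to[s]$ such that every set of at most $s$ resources is mapped
injectively by some member.

\section{Faster Algorithms for Few Agents}\label{sec:alg}

\begin{theorem}\label{thm:alg}
\leavevmode
\begin{enumerate}
\item[(a)] $1$-\ERSA{} is solvable in $O((3n/2)^{n/2}\,m\log m)$ time.
\item[(b)] For every $b\ge1$, $b$-\ERSA{} is solvable in
$2^{O(bn)}(bn)^{bn/2}\,m^b\log^2m$ time.
\end{enumerate}
\end{theorem}

The idea is to guess a set~$C$ of agents that must not be envious, together with
enough information to let the agents choose their bundles independently. For
$b=1$, it suffices to guess who gives to whom, and the saving over
\citep{BKLNS22} comes from counting these guesses as matchings. For $b\ge2$, two
recipients may compete for one resource, and we separate them by color-coding.
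What remains is handled by the next lemma, which is a faster and more general
form of Algorithm~1 in~\citep{BKLNS22}.

\begin{lemma}\label{lem:elim}
Let $C\subseteq\A$, and let each agent~$j$ have a nonempty list $L_j$ of
candidate bundles, with $M$ candidates in total. Given the values of all
candidates for all agents, one can decide in $O(nM\log M)$ time whether there are
$B_j\in L_j$, $j\in\A$, such that $u_i(B_i)\ge u_i(B_j)$ whenever $i\in C$ looks
at~$j$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the largest $u_i$-value in the current list~$L_i$. We apply the
following rule exhaustively: if $i\in C$ looks at~$j$ and $B\in L_j$ has
$u_i(B)>\tau_i$, then delete $B$ from~$L_j$. We answer ``no'' as soon as a list
is empty.

If all bundles of a solution $(B_j)_j$ are still present, then
$u_i(B_j)\le u_i(B_i)\le\tau_i$ for all relevant pairs, so the rule deletes none
of them. Thus the answer ``no'' is correct. If the process ends with nonempty
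lists, then choosing for each~$j$ a candidate with $u_j$-value $\tau_j$ gives a
solution.

For the running time, each $i\in C$ sorts its own candidates and those of the
agents it looks at by decreasing $u_i$-value, with its own candidates first in
case of ties. It moves a pointer along this order, deleting the candidates of
others, until it meets an undeleted candidate of its own. When that candidate is
deleted, $i$ is put into a queue and later resumes. This performs exactly
deletions allowed by the rule, and the rule no longer applies once the queue is
empty. Sorting takes $O(nM\log M)$ time, and the pointers make $O(nM)$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first compute all values $u_i(\pi(j))$ in $O(nm+n^2)$ time.

(a) Take a solution and let $C$ be its set of non-envious agents. Canceling all
sharings whose recipient is outside~$C$ leaves the bundles in~$C$ unchanged and
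only shrinks the others. So we may assume that every recipient is in~$C$.

We enumerate all matchings of~$\Gs$. For each matched pair, we guess which agent
gives and whether that agent is in~$C$; the recipient is put into~$C$. For each
unmatched agent, we guess whether it is in~$C$. A matching with $s$~edges thus
leads to $4^s2^{n-2s}=2^n$ guesses. We discard a guess if $|C|<n-k$ or if some
giver owns nothing. If $i$ gives to~$j$, we set
$L_j=\{\pi(j)\cup\{r\}: r\in\pi(i)\}$, and every other agent~$j$ has the single
candidate $\pi(j)$. Then $M\le m+n$, and Lemma~\ref{lem:elim} decides whether the
guess can be completed to a solution.

The number $I_n$ of matchings of the complete graph on $n$ vertices satisfies
$\sum_n I_nz^n/n!=e^{z+z^2/2}$. Setting $z=\sqrt n$ and using
$n!\le e\sqrt n\,(n/e)^n$ gives
\[
2^nI_n\le e^{1+\sqrt n}\sqrt n\,(4n/e)^{n/2}.
\]
Each guess takes $n^{O(1)}m\log m$ time, and $4/e<3/2$, so the bound follows.

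(b) Let $s=\min\{m,\lfloor bn/2\rfloor\}$. We compose each member of a perfect
hash family with each of the $b^s$ maps $[s]\to[b]$. This gives
$2^{O(bn)}b^s\log m$ \emph{labelings} $\chi\colon\R\to[b]$. A labeling splits
each set $\pi(i)$ into $b$ \emph{cells}, one per label. A \emph{plan} selects at
most~$s$ nonempty cells and assigns to each a recipient adjacent to its owner
in~$\Gs$, such that every agent is the owner or recipient of at most $b$ selected
cells. There are at most $2^{bn}n^s$ plans per labeling.

For each labeling, each plan, and each $C$ with $|C|\ge n-k$, let $L_j$ consist
of all bundles obtained from $\pi(j)$ by adding one resource from each cell
assigned to~$j$. We apply Lemma~\ref{lem:elim} and accept if some call succeeds.

The cells are disjoint, so every choice of candidates is a $b$-bounded
$2$-sharing. Thus we only accept yes-instances. Conversely, a solution shares at
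most $s$ resources, and some hash function is injective on them. Each agent owns
at most $b$ of them, so some labeling puts them into pairwise different cells.
These cells and their recipients form a plan for which the call succeeds.

Since $M\le nm^b$, each call takes $(bn)^{O(1)}m^b\log m$ time, including the
computation of the values. There are $2^{O(bn)}(bn)^s\log m$ calls.
\end{proof}

\section{Lower Bounds for Few Agents}\label{sec:lower}

For constant~$b$, Theorem~\ref{thm:alg} gives time $n^{bn/2+o(n)}|I|^{O(1)}$. Our
first lower bound concerns the order of the exponent.

\begin{theorem}\label{thm:w1}
Fix $b\ge1$. Unless $\fpt=\wone$, $b$-\ERSA{} cannot be solved in
$n^{o(n)}|I|^{O(1)}$ time, even if both graphs are complete and $k=0$.
\end{theorem}

The second relates the constant in the exponent to \CSAT, in both directions.

\begin{theorem}\label{thm:circuit}
Fix $b\ge1$ and $\sigma>0$.
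\begin{enumerate}
\item[(a)] If $b$-\ERSA{} with complete graphs and $k=0$ is solvable in
$n^{\sigma bn/2+o(n)}|I|^{O(1)}$ time, then \CSAT{} with $N$ inputs and at most
$N^2/\log^5N$ gates is solvable in $2^{\sigma N+o(N)}$ time.
\item[(b)] If \CSAT{} with $N$ inputs and $S$ gates is solvable in
$2^{\sigma N}(N+S)^{O(1)}$ time, then $b$-\ERSA{} is solvable in
$n^{\sigma bn/2+o(n)}|I|^{O(1)}$ time.
\end{enumerate}
\end{theorem}

Exhaustive search corresponds to $\sigma=1$. We know of no algorithm with
$\sigma<1$ for the circuits in part~(a). A subexponential algorithm for
\textsc{3-Sat} does not by itself give one, since the standard encoding spends a
variable on every gate.

Both lower bounds come from one reduction. Half of the agents receive $b$
resources each from the other half, and the choice of who gets what stores about
$(bn/2)\log n$ bits. A negligible number of further agents, who choose from very
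large sets of resources, run a computation on these bits. Envy only expresses
inequalities, so we need two ways to turn inequalities into equalities. For the
stored bits we use a tight total supply. For intermediate results we use two
agents with opposite preferences.

\subsection{Simulating Word Circuits}

\begin{definition}
A \emph{word} of width~$w$ is an integer in $\{0,\dots,2^w-1\}$, also read as a
bit string. A \emph{word circuit} has $g$ \emph{inputs} and a sequence of $t$
\emph{gates}, together called \emph{nodes}. Each gate~$v$ has at most four
predecessors among the inputs and earlier gates, and a table $\phi_v$ that maps
the words of its predecessors to a word. One gate is the \emph{output}. The
circuit is \emph{satisfiable} if some input words make the output nonzero.
\end{definition}

\begin{lemma}\label{lem:sim}
Fix $b\ge1$. Consider a word circuit of width~$w$ with $g$ inputs and $t$ gates,
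where $N=gw$ is sufficiently large and $w\ge\log^2N$. In
$2^{O(N/\log N)}(2^w+t)^{O(1)}$ time, one can compute $2^{O(N/\log N)}$ instances
of $b$-\ERSA{} with complete graphs and $k=0$ such that the circuit is
satisfiable if and only if one of them is a yes-instance. Each instance has size
$(2^w+t)^{O(1)}$ and
\[
n=8t+\Bigl(2+O\Bigl(\frac{\log\log N}{\log N}\Bigr)\Bigr)\frac{N}{b\log N}
\]
agents. The hidden constants depend only on~$b$.
\end{lemma}

\begin{proof}
By adding at most $g\le N/\log^2N$ unused gates, we may assume that every input
is a predecessor of some gate. The error term in~$n$ absorbs these gates. Set
\[
\ell=\lfloor\log(N/\log^2N)\rfloor,\qquad D=2^\ell,\qquad
q=\lceil w/(b\ell)\rceil,\qquad p=gq.
\]
Then $N/(b\ell)\le p\le N/(b\ell)+g$. In base~$D^b$, a word~$a$ is determined by
$q$ \emph{pieces} $a^{(1)},\dots,a^{(q)}\in\{0,\dots,D^b-1\}$. The \emph{weight}
of~$a$ is the sum of its pieces. Each piece is in turn a sum of $b$ \emph{terms}
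$c_lD^l$, one for each $l\in\{0,\dots,b-1\}$, with $0\le c_l<D$.

A \emph{profile} consists of an integer $0\le S_v<qD^b$ for each input~$v$ and,
for each~$l$, a multiset of $p$ terms $cD^l$ with $0\le c<D$, such that
\begin{equation}\label{eq:supply}
\text{the sum of all $bp$ terms equals }\textstyle\sum_v S_v .
\end{equation}
Every choice of input words has a profile, formed by its weights and its terms.
Even ignoring~\eqref{eq:supply}, there are only
$(qD^b)^g\,2^{b(p+D)}=2^{O(N/\log N)}$ possibilities. We build one instance per
profile.

\paragraph{Construction.}
Both graphs are complete, and $k=0$. The agents and their resources are as
follows.
\begin{itemize}
\item There are $p$ \emph{donors}. We create one \emph{term resource} for each of
the $bp$ terms of the profile and give $b$ of them to each donor.
\item Each input~$v$ has $q$ \emph{selectors} $x_{v,1},\dots,x_{v,q}$.
\item Each gate~$v$ has two \emph{evaluators} $y_v^+$ and $y_v^-$, and each
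evaluator has its own \emph{store}. The store owns one resource, called an
\emph{option}, for every tuple $\mathbf a=(a_{v'})_{v'}$ of words for the
predecessors $v'$ of~$v$ in which $a_{v'}$ has weight $S_{v'}$ whenever $v'$ is
an input. If $v$ is the output, we keep only options with
$\phi_v(\mathbf a)\ne0$.
\item Selectors and evaluators are called \emph{readers}. Each reader owns a
resource called its \emph{tag}.
\item An \emph{anchor} owns a resource~$r^*$ and $b$ \emph{fillers}. Each
evaluator and each store owns $b-1$ fillers. Each of these agents, including the
anchor, is the \emph{host} of its own \emph{sponge}, an agent that owns nothing.
\end{itemize}
For a circuit with $t$ gates, these are $2p+8t+2$ agents.

Each reader~$x$ has a \emph{score} $\rho_x$ on words:
\[
\rho_{x_{v,j}}(a)=a^{(j)},\qquad \rho_{y_v^+}(a)=1+a,\qquad
\rho_{y_v^-}(a)=2^w-a .
\]
The scores of evaluators are at least~$1$. A reader of node~$v$ \emph{checks}
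both evaluators of every gate that has $v$ as a predecessor.
Table~\ref{tab:util} gives the utilities of the readers. In it, $H$ is one more
than the largest total value that a reader assigns to all term resources and
options. A sponge values each filler of its host at~$1$. All other utilities
are~$0$. Since $N\le2^w$, the instance can be written down in $(2^w+t)^{O(1)}$
time.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
resource & selector $x$ of input $v$ & evaluator $x$ of gate $v$\\
\midrule
tag of $x$, or of an evaluator that $x$ checks & $H$ & $H$\\
option $\mathbf a$ of an evaluator that $x$ checks & $\rho_x(a_v)$ & $\rho_x(a_v)$\\
option $\mathbf a$ of $x$ & --- & $\rho_x(\phi_v(\mathbf a))$\\
term resource $cD^l$ & $cD^l$ & $0$\\
$r^*$ & $0$ & $H+1$\\
\bottomrule
\end{tabular}
\caption{Utilities of the readers in the proof of Lemma~\ref{lem:sim}. An option
of an evaluator is an option in its store. Unlisted resources have value~$0$.}
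\label{tab:util}
\end{table}

\paragraph{Correctness.}
$\Rightarrow$: Take satisfying input words, let $z_v$ be the resulting word at
each node~$v$, and consider the instance for their profile. Each sponge receives
all fillers of its host. Selector $x_{v,j}$ receives the $b$ terms of
$z_v^{(j)}$; by the choice of the profile, this can be done using each term
resource once. Each evaluator receives from its store the option formed by the
words $z_{v'}$ of the predecessors. This option exists because the weights are
right and the output is nonzero. The result is a $b$-bounded $2$-sharing.

A sponge holds every resource that it values, and donors, stores, and the anchor
value nothing. A reader~$x$ of node~$v$ values its own bundle at
$H+\rho_x(z_v)$. It assigns the same value to the bundle of each evaluator that
it checks. It values the anchor's bundle at~$0$ if it is a selector, and at
$H+1\le H+\rho_x(z_v)$ if it is an evaluator. Every other bundle is worth less
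than~$H$ to~$x$. So no agent is envious.

$\Leftarrow$: Suppose that the instance for some profile has a $b$-bounded
$2$-sharing without envy. A sponge envies its host unless it receives all of the
host's fillers. Hence the fillers use the anchor's whole load, so $r^*$ is not
shared. They also use $b-1$ units of the load of each evaluator and each store.

\emph{Step 1: Each evaluator receives exactly one of its own options. Apart from
this option and the fillers, the evaluator and its store give and receive
nothing.}
We go through the gates from last to first. An evaluator~$x$ values its initial
bundle at~$H$ and the anchor's bundle at $H+1$. So it receives a resource of
positive value. This is not~$r^*$. Every evaluator that $x$ checks belongs to a
later gate, so by induction its tag is not shared, and its only shared option
already lies in two bundles. Therefore $x$ receives one of its own options. This
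brings the loads of $x$ and of its store to~$b$.

\emph{Step 2: The received options agree on each input.}
By Step~1, the only resources of positive value that a selector can receive are
term resources. Let $\lambda_{v,j}$ be their total value for $x_{v,j}$. Let
$\mathbf a$ be the option received by any evaluator that the selectors of~$v$
check. As $x_{v,j}$ does not envy this evaluator,
\begin{equation}\label{eq:piece}
\lambda_{v,j}\ge a_v^{(j)}\qquad\text{for all }j\in[q].
\end{equation}
At least one such evaluator exists, and $a_v$ has weight~$S_v$. Thus
$\sum_j\lambda_{v,j}\ge S_v$ for every input~$v$. Each term resource has at most
one recipient, so~\eqref{eq:supply} gives
$\sum_{v,j}\lambda_{v,j}\le\sum_vS_v$. It follows that
$\sum_j\lambda_{v,j}=S_v$ for every~$v$, and hence that~\eqref{eq:piece} always
holds with equality. So all received options that mention input~$v$ assign it the
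same word, which we call~$z_v$.

\emph{Step 3: The received options describe the computation on these inputs.}
For a gate~$v$, let $z_v$ be its word when the circuit is run on the inputs from
Step~2. We show, from the first gate to the last, that the option~$\mathbf a$
received by an evaluator~$y$ has $a_{v}=z_{v}$ for each predecessor~$v$ of its
gate. If $v$ is an input, this is Step~2. If $v$ is a gate, then by induction and
Step~1, $y_v^+$ and $y_v^-$ value their own bundles at $H+1+z_v$ and $H+2^w-z_v$,
respectively. They value the bundle of~$y$ at $H+1+a_v$ and $H+2^w-a_v$. Neither
is envious, so $a_v\le z_v$ and $a_v\ge z_v$.

All options of the output gate yield a nonzero word. Hence the circuit is
satisfiable.
\end{proof}

\subsection{The Order of the Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Assume an algorithm with running time $n^{n/\iota(n)}|I|^{O(1)}$. Let
$(G=(V,E),K)$ be an instance of \textsc{Clique} with $2\le K\le|V|$. Name the
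vertices by words of width $w=\lceil\log|V|\rceil$. We build a word circuit with
$K$ inputs. For each pair of inputs, a gate tests whether they name adjacent
vertices, and a chain of gates computes the conjunction of these tests. The
circuit has $t\le K^2$ gates, and it is satisfiable if and only if $G$ has a
clique of size~$K$.

Let $N=Kw$. For fixed~$K$ and growing~$w$, the quantity $N/\log N$ tends to
infinity and is $o(w)$. Hence there is a computable function $w_0$ such that the
following hold whenever $w\ge w_0(K)$:
\begin{itemize}
\item Lemma~\ref{lem:sim} applies, and its factors $2^{O(N/\log N)}$ are at
most~$2^w$;
\item its instances have $N/(b\log N)\le n\le3N/\log N\le N$ agents, and
$\iota(n)\ge3K$.
\end{itemize}
In this case $n^{n/\iota(n)}\le2^{3N/(3K)}=2^w$. So we can generate and solve all
instances in $(2^w+K^2)^{O(1)}=|V|^{O(1)}$ time, with an exponent independent
of~$K$. If $w<w_0(K)$, then the size of~$G$ is bounded by a computable function
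of~$K$, and we use exhaustive search. Thus \textsc{Clique} is in \fpt, and
$\fpt=\wone$.
\end{proof}

\subsection{The Constant in the Exponent}

To apply Lemma~\ref{lem:sim} to Boolean circuits, we pack $w$ Boolean gates into
one word gate. The next lemma moves the bits to where they are needed.

\begin{lemma}\label{lem:route}
Let $\kappa\ge2$, and let $X$ and $Y$ be strings of at most $\kappa$ words each,
where every bit of~$Y$ is a copy of a prescribed bit of~$X$. Then one can
construct $O(\kappa\log\kappa)$ word gates that compute $Y$ from~$X$.
\end{lemma}

\begin{proof}
List the bits of~$X$ in order, repeating each bit once more for every position
of~$Y$ that copies it. The list has at most $2\kappa w$ entries. Any $w$
consecutive entries come from at most $w$ consecutive bits of~$X$, hence from at
most two words. Pad the list with zeros to $2^d\le4\kappa$ words. Each of these
words is computed by one gate.

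Give the entries distinct keys such that those meant for~$Y$ come first, in the
right order. We sort by these keys using merge sort. The keys do not depend on
the values of the bits, so all comparisons are made while constructing the
tables. One gate per word sorts that word. When two sorted runs are merged, any
$w$ consecutive entries of the result consist of at most $w$ consecutive entries
from each run. They therefore depend on at most four words. Thus each of the $d$
merging rounds needs $2^d$ gates, and the sorted list begins with~$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
(a) Consider a Boolean circuit with $N$ inputs and at most $N^2/\log^5N$ gates,
where $N$ is large. Let $w=\lceil N/\log N\rceil$. Add fewer than $w$ unused
inputs so that the inputs fill whole words. Add unused gates so that there are
$\kappa w$ gates, where $\kappa=\Theta(N/\log^4N)$ is a power of two. Order the
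gates topologically. Each gate has two \emph{slots}, one per incoming wire.

Let $J$ be a range of $jw$ consecutive gates, where $j$ is a power of two. A
\emph{slot string} for~$J$ has one bit per slot of~$J$, and this bit is correct
whenever the wire comes from an input or from a gate before~$J$. Let $T(j)$ be
the number of word gates that we use to compute the values of all gates in~$J$
from a slot string. A single table does this for $j=1$. For $j>1$, split $J$ into
halves $J_1$ and~$J_2$. The first half of the slot string is a slot string
for~$J_1$, so we can evaluate~$J_1$. A slot string for~$J_2$ is obtained by
copying bits from the values of~$J_1$ and from the second half of the given
string. Then we evaluate~$J_2$. By Lemma~\ref{lem:route},
\[
T(j)\le2T(j/2)+O(j\log j),\qquad\text{and so}\qquad
T(\kappa)=O(\kappa\log^2\kappa).
\]
One more use of Lemma~\ref{lem:route} produces a slot string for the whole
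circuit from the inputs, and one more gate extracts the output bit. We obtain, in
$2^{O(w)}$ time, an equivalent word circuit with $N+o(N)$ input bits and
$t=O(N/\log^2N)$ gates.

Lemma~\ref{lem:sim} now gives $2^{o(N)}$ instances of size $2^{o(N)}$, each with
$n=(2+o(1))N/(b\log N)$ agents. Since $(b/2)\,n\log n\le N+o(N)$, the assumed
algorithm solves all of them in $2^{\sigma N+o(N)}$ time.

(b) We follow the proof of Theorem~\ref{thm:alg}(b), but enumerate only the
labeling, the set~$C$, and the selected cells. These are $2^{O(n)}\log m$ choices.
The recipients of the selected cells are described by
$N\le(bn/2)\lceil\log n\rceil$ bits. Testing whether these bits describe a plan
for which Lemma~\ref{lem:elim} succeeds takes $|I|^{O(1)}$ time. Hence we can
construct a circuit of size $|I|^{O(1)}$ for this test. Its satisfiability is
decided in $(2n)^{\sigma bn/2}|I|^{O(1)}$ time.
\end{proof}

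\section{Extensions}

Theorem~\ref{thm:alg} is tractable for~$n$ under three conditions: a resource has
at most two users, its owner loses nothing by sharing, and $b$ is constant. We
show that none of them can be dropped.

\subsection{Loss by Sharing and Larger Groups}

Following Section~5.1 of~\citep{BKLNS22}, we introduce factors $\alpha$ for
owners and $\beta$ for recipients.\footnote{We follow the text of that section.
Its displayed formula exchanges the two factors.} When agent~$i$ values the
bundle of agent~$j$, possibly with $i=j$, a resource~$r$ counts as
$\alpha u_i(r)$ if $j$ gives it, as $\beta u_i(r)$ if $j$ receives it, and as
$u_i(r)$ otherwise. In the reduction below, agents only look at agents that give
nothing. So it does not matter whether an observer perceives another owner's
loss.

\begin{theorem}\label{thm:dichotomy}
Fix integers $b\ge1$ and $h\ge2$ and rationals $\alpha\in[0,1]$ and
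$\beta\in(0,1]$. Consider $b$-\ERSA{} for $b$-bounded $h$-sharings with factors
$\alpha$ and~$\beta$. If $h=2$ and $\alpha=1$, then it is solvable within the
bounds of Theorem~\ref{thm:alg}. Otherwise, it is \wone-hard for the number of
agents, even if $k=0$.
\end{theorem}

\begin{proof}
Let $h=2$ and $\alpha=1$. Then the value of an agent's bundle, to any observer,
depends only on what the agent receives, and it does not increase when a sharing
is canceled. The proofs of Lemma~\ref{lem:elim} and Theorem~\ref{thm:alg}
therefore apply with the discounted values.

In the other cases we reduce from \textsc{Multicolored Clique} with $K\ge2$
colors, where the vertices of each color are numbered $1,\dots,q$. The idea is to
give two agents opposite interests in the choice of one resource.

\paragraph{Construction.}
For each color~$c$, a \emph{holder} $p_c$ owns the vertex resources $(c,v)$,
$v\in[q]$. Its neighbor in~$\Gs$ is a \emph{picker}~$x_c$. We also name an
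\emph{opponent}~$\bar x_c$. If $\alpha<1$, then the opponent is $p_c$ itself. If
$\alpha=1$, and hence $h\ge3$, it is a new neighbor of~$p_c$. For each pair~$e$
of colors, a holder $p_e$ owns one edge resource for every edge between these
colors, and it has a neighbor~$y_e$. Every holder also owns $b-1$ fillers and has
one more neighbor, its sponge. An anchor, isolated in~$\Gs$, owns a
resource~$r^*$. There are no other resources or edges, and there are $O(K^2)$
agents.

Each sponge looks at the anchor. It values the fillers of its holder at~$1$ and
$r^*$ at $\beta(b-1)$. Each $y_e$ looks at the anchor. It values the edge
resources of $p_e$ at~$1$ and $r^*$ at~$\beta$. Agents $x_c$ and $\bar x_c$ look
at all $y_e$ with $c\in e$. With $Q=q(q+1)/2$, their utilities are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
agent & vertex resource $(c,v)$ & edge resource with endpoint $v$ of color $c$\\
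\midrule
$x_c$ & $v$ & $v$\\
$\bar x_c$, if $\alpha=1$ & $q+1-v$ & $q+1-v$\\
$\bar x_c=p_c$, if $\alpha<1$ & $v$ & $(Q-(1-\alpha)v)/\beta$\\
\bottomrule
\end{tabular}
\end{center}
All other utilities are~$0$, there are no other arcs in~$\Gt$, and $k=0$. We
scale all utilities by a constant to make them integers.

\paragraph{Correctness.}
$\Rightarrow$: Let $(v_c)_c$ be a multicolored clique. Each sponge receives the
fillers of its holder, and each $y_e$ receives the clique edge for~$e$. Holder
$p_c$ gives $(c,v_c)$ to~$x_c$, and also to $\bar x_c$ if $\alpha=1$. This is a
$b$-bounded $h$-sharing. Every agent values each bundle that it looks at exactly
as much as its own.

$\Leftarrow$: Take a sharing without envy. Each sponge receives all $b-1$ fillers
of its holder, so a holder gives at most one further resource. Each $y_e$
therefore receives exactly one edge resource. For $c\in e$, let $v_{e,c}$ be its
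endpoint of color~$c$. Picker $x_c$ values the bundle of $y_e$ at
$\beta v_{e,c}>0$. So it receives a vertex resource $(c,v_c)$, and
$v_c\ge v_{e,c}$.

If $\alpha=1$, then $\bar x_c$ must also receive a vertex resource, and this can
only be $(c,v_c)$. As it is not envious, $q+1-v_c\ge q+1-v_{e,c}$. If $\alpha<1$,
then $p_c$ values its own bundle at $Q-(1-\alpha)v_c$ and that of $y_e$ at
$Q-(1-\alpha)v_{e,c}$. In both cases $v_c\le v_{e,c}$. Hence $v_{e,c}=v_c$
whenever $c\in e$, and $(v_c)_c$ is a multicolored clique.
\end{proof}

The reduction also locates the gap in the adaptation to $\alpha<1$ in Section~5.3
of~\citep{BKLNS22}. That procedure credits the owner and the recipient each with
its own best remaining candidate, although both must use the same resource.
Above, $p_c$ prefers to share $(c,1)$, whereas $x_c$ prefers $(c,q)$.

\subsection{Unboundedly Many Sharings}

Finally, a running time of $f(n,b)\,|I|^{O(1)}$ is impossible unless
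$\fpt=\wone$.

\begin{observation}\label{obs:b}
If $b$ is part of the input, then $b$-\ERSA{} is \wone-hard for~$b$, even for two
agents with identical utilities and $k=0$.
\end{observation}

\begin{proof}
Take an instance of \textsc{Sized Subset Sum} with numbers $s_1,\dots,s_q$,
target~$T$, and $K<q$. Let $b=K$ and $L=1+T+\sum_is_i$. Agent~$1$ owns resources
of values $L+s_1,\dots,L+s_q$, with total~$S$. Agent~$2$ owns one resource of
value $S-(bL+T)>0$. Both graphs are complete, so there is no envy exactly when
the two bundles have equal values. If agent~$2$ gives its resource, then
agent~$1$ holds all resources and agent~$2$ does not, so the values differ.
Otherwise, they are equal if and only if agent~$2$ receives value exactly $bL+T$.
By the choice of~$L$, this means $b$ resources whose numbers $s_i$ sum to~$T$.
\end{proof}

\section{Conclusion}

For every constant~$b$, envy can be minimized in $n^{bn/2+o(n)}|I|^{O(1)}$ time.
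The order of the exponent is optimal unless $\fpt=\wone$, and its constant is
optimal unless \CSAT{} for circuits of nearly quadratic size has an exponential
speedup. Three questions remain open.

\paragraph{An exact equivalence.}
Theorem~\ref{thm:circuit} falls short of an equivalence, because part~(a) concerns
circuits of nearly quadratic size and part~(b) concerns all circuits. We do not
know whether a faster algorithm for $b$-\ERSA{} would speed up \CSAT{} for
circuits of every polynomial size.

\paragraph{Polynomially many resources.}
The instances behind Theorems~\ref{thm:w1} and~\ref{thm:circuit} have a number of
resources that is superpolynomial in~$n$. Our results do not exclude an
$n^{o(n)}$-time algorithm for the special case $m=n^{O(1)}$.

\paragraph{The exponent of $m$.}
Observation~\ref{obs:b} rules out a polynomial of fixed degree when $b$ is a
parameter, but it does not show that the factor $m^b$ in Theorem~\ref{thm:alg} is
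best possible.

\end{document}
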